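# Isomorph-Free Model Enumeration of Two-Variable Logic with Optimal Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of listing the models of a fixed sentence of two-variable first-order logic ($\mathbf{FO}^2$) up to isomorphism. Comparing two such models can be as hard as graph isomorphism. Nevertheless, for every sentence we give a deterministic algorithm that lists the $n$-element models with $O(n^2)$ delay in $O(n^2)$ space. Unless the sentence has only polynomially many non-isomorphic models, the output can be updated in place, and the delay then drops to a constant. In particular, unlabeled graphs, digraphs and tournaments can be generated in constant time each.

**Index Terms:** isomorph-free generation, first-order logic, delay complexity, unlabeled graphs.

## I. Introduction

Catalogues of finite structures are used to test conjectures and to search for counterexamples. For these purposes, relabeled copies of a structure are redundant. This paper studies *isomorph-free model enumeration*: for a fixed sentence $\Gamma$ and an input $n$, output exactly one model from each isomorphism class of $n$-element models.

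The labeled problem is well understood for $\mathbf{FO}^2$, since Meng et al. [1] solve it with $\widetilde O(n^2)$ delay. Less is known up to isomorphism. Goldberg listed all unlabeled graphs with polynomial delay [2], and extended this to every first-order property that almost all graphs have [3]. An extension to all first-order sentences is unlikely. It would decide every spectrum in time polynomial in $n$, and hence give $\mathsf E=\mathsf{NE}$ [4].

The *delay* is the longest wait for the next output, including the waits for the first output and for termination. The strongest goal in combinatorial generation is constant time per object, with the object updated in place. It has been reached for free trees [5]. To our knowledge, the following two questions were open.

1. Does every $\mathbf{FO}^2$ sentence admit isomorph-free enumeration with polynomial delay, even if almost all structures violate it?
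2. Can a class as rich as all unlabeled graphs be generated in constant time per object, even in the amortized sense?

Filtering a labeled enumeration answers neither. A class may occur $n!$ times, and even a linear-time test on each output is too slow for the second question.

### A. Our Contributions

We answer both questions positively. Let $u=u(n)$ be the number of isomorphism classes of $n$-element models.

**Theorem 1.** *For every $\mathbf{FO}^2$ sentence, with or without equality, the $n$-element models can be listed up to isomorphism, deterministically, with delay $O(n^2)$ and space $O(n^2)$.*

This matches the size of the table that represents a model. If we update tables instead of printing them, we can do better.

**Theorem 2.** *Every $\mathbf{FO}^2$ sentence has either $u\le n^{O(1)}$ or $u=2^{\Theta(n^2)}$. In the second case, after $O(n^2)$ preprocessing, the models can be listed up to isomorphism with worst-case delay $O(1)$. Each output is a pointer to one of three tables that are updated in place. With a single output table, the amortized time per model is $O(1)$. The space is $O(n^2)$.*

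The second case includes graphs, digraphs, tournaments, properly $k$-colored graphs for $k\ge2$, and graphs without isolated vertices. Isomorphisms must preserve all predicates, including colors.

Our starting point is the key idea of [1]: every satisfiable distribution of 1-types arises from a bounded *template* by cloning elements. We use it to show that the models fill a large part of a product space. We then partition almost all models into cubes whose members are automatically non-isomorphic, so that one expensive isomorphism test serves a whole cube.

### B. Related Work

Orderly generation [6] and canonical augmentation [7] are the standard practical methods, and neither comes with a general delay bound. Polynomial delay is known for monotone graph classes [8] and functional digraphs [9]. Kuželka [10] studies the related problem of unlabeled first-order model counting.

Several of our tools are borrowed. Lemma 1 is the template theorem of [1], which builds on the small-model construction of [11]. Covering the pauses of a slow search with easily generated outputs is Goldberg's interleaving method [2], [3]. Recognizing the vertices of a random graph by the degrees of their neighbors, or by their edges to a few vertices, goes back to [12], [13]. Our flips are the classical degree-preserving switches [14]. The new step is to choose the switches canonically and so that they preserve the very invariants by which they were chosen.

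## II. Preliminaries

Logarithms are binary, and $q=\lceil\log n\rceil$. The sentence is fixed, and all implicit constants may depend on it. We assume that $n$ exceeds such a constant, since smaller inputs can be handled by exhaustive search. Algorithms run on a RAM with $O(\log n)$-bit words, and space is counted in words.

We use the loopless Gray code of [15, Section 7.2.1.1, Algorithm H]. After $O(m)$ initialization, it lists a product of $m$ finite sets, each of size at least two. Each step takes $O(1)$ time and changes one coordinate.

### A. First-Order Logic

Sentences use unary and binary predicates and equality. Working from the inside out, replace each subformula $\exists y\,\psi(x,y)$ by $\psi(x,x)\vee P(x)$, where the fresh predicate $P$ is defined by $P(x)\leftrightarrow\exists y\,(y\ne x\wedge\psi(x,y))$. Treat $\exists x$ symmetrically and $\forall$ by negation. This gives a Scott-style normal form

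$$\Gamma=\forall x\,\alpha(x)\ \wedge\ \forall x\forall y\,(x\neq y\to\gamma(x,y))\ \wedge\ \bigwedge_k\forall x\,\bigl(P_k(x)\to\exists y\,(y\ne x\wedge\beta_k(x,y))\bigr)$$

with $\alpha,\gamma,\beta_k$ quantifier-free. Each original model expands uniquely, and isomorphisms preserve the defined predicates. So the isomorphism classes correspond bijectively, and we work with $\Gamma$ from now on. We call elements *vertices*, and a vertex $y$ as in the last conjunct a *witness* for $x$.

### B. Types and Configurations

The *type* of a vertex records the atoms that mention it alone. The *2-type* $\operatorname{tp}(v,w)$ of distinct vertices records the binary atoms that mention both. A structure is stored as an $n\times n$ table of types and 2-types, and "least" refers to the lexicographic order on tables.

Let $U$ be the set of types satisfying $\alpha$, and let $R$ be the number of 2-types. A 2-type is *allowed* for $(i,j)\in U^2$ if it makes $\gamma$ true in both directions between vertices of types $i$ and $j$. Let $r_{ij}=r_{ji}$ be the number of allowed 2-types. We write

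$$d_{j,\pi}(v)=\#\{w\ne v: w\text{ has type }j\text{ and }\operatorname{tp}(v,w)=\pi\}.$$

A *configuration* $\mathbf n=(n_i)_{i\in U}$ gives the number of vertices of each type. It is *satisfiable* if some model has it. For each $\mathbf n$, fix an assignment of types to $\{1,\dots,n\}$ with these numbers.

Let $\Omega(\mathbf n)$ be the set of structures with this assignment in which every pair has an allowed 2-type. It is a product space with one coordinate per unordered pair. Its models are the members in which every vertex has its witnesses. The group $\operatorname{Sym}(\mathbf n)$ of type-preserving permutations acts on $\Omega(\mathbf n)$ and has order at least $n!/|U|^n$. A *copy* of a structure is an isomorphic member of $\Omega(\mathbf n)$.

## III. Template Configurations

Write $\mathbf k\preccurlyeq\mathbf n$ if, for every $i$, either $n_i=k_i$ or $n_i\ge k_i\ge2$.

**Lemma 1** (after [1]). *There is a finite set of models, called templates, such that $\mathbf n$ is satisfiable if and only if $\mathbf k\preccurlyeq\mathbf n$ for the configuration $\mathbf k$ of some template. In that case one can build, in time $O(n^2)$, a structure $G_0\in\Omega(\mathbf n)$ and a set $K$ of $O(1)$ vertices with the following property: every member of $\Omega(\mathbf n)$ that agrees with $G_0$ on the pairs meeting $K$ is a model.*

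*Proof.* Take any model with domain $K$ and configuration $\mathbf k\preccurlyeq\mathbf n$, and add the missing vertices. For each new vertex, choose $e\in K$ of the same type and copy the 2-types from $e$ to $K\setminus\{e\}$. Every remaining pair has an allowed 2-type, because its two types occur on distinct vertices of $K$. All vertices now have their witnesses in $K$, so the pairs disjoint from $K$ can be chosen freely.

Hence the satisfiable configurations are upward closed. By Dickson's lemma, finitely many of them are minimal. Choose one model for each. ∎

An explicit bound on the size of the templates is given in [1]. We need only their finiteness.

Call $\Gamma$ *dense* if some model has types $i,j$, possibly equal, that each occur at least twice and satisfy $r_{ij}\ge2$. Otherwise call it *sparse*.

**Proposition 1.** *If $\Gamma$ is sparse, then $u\le n^{O(1)}$ and Theorem 1 holds for $\Gamma$.*

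*Proof.* A *king* is a vertex that is alone in its type. The *profile* of any other vertex consists of its type and its 2-types towards the kings. Between two non-kings exactly one 2-type is allowed. So an isomorphism class corresponds uniquely to a structure on the kings together with a count for each profile.

Whether such data describe a model depends only on the counts truncated at $2$. There are finitely many valid truncated descriptions. For each, list the ways to distribute the remaining vertices among the profiles whose truncated count is $2$, and print the resulting tables. ∎

From now on $\Gamma$ is dense. Let $M$ be the maximum of $|\Omega(\mathbf n)|$ over the satisfiable configurations of size $n$. A satisfiable configuration is *heavy* if $|\Omega(\mathbf n)|\ge M2^{-nq^2}$, and *light* otherwise. Put $t=6q$. In a given configuration, a type $i$ is *poor* if $r_{ij}=1$ for every $j$ with $n_j\ge t$.

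**Lemma 2.** *There is a constant $\rho>0$ such that:*

1. *$M\ge2^{n^2/5}$ and $u\ge M2^{-O(n)}/n!$.*
2. *Every heavy configuration has types $\tau,\tau'$, possibly equal, with $r_{\tau\tau'}\ge2$ and $n_\tau,n_{\tau'}\ge\rho n$.*
3. *Every heavy configuration has $O(q^2)$ vertices of poor type.*

*Proof.* (1) Start from a model that shows density, and share the new vertices equally between $i$ and $j$. This creates at least $n^2/4-O(n)$ pairs with two or more allowed 2-types. Next, apply Lemma 1 to a configuration attaining $M$. Only $O(n)$ pairs meet $K$, so there are at least $M2^{-O(n)}$ labeled models.

(2) We have $\log|\Omega(\mathbf n)|\ge n^2/6$. The pairs that meet a type with fewer than $\rho n$ vertices contribute at most $|U|\rho n^2\log R$. Choose $\rho$ so that this is less than $n^2/6$.

(3) Let $\mathbf k\preccurlyeq\mathbf n$ come from a template. Shrink every poor type $i$ to $k_i$ vertices, and give the $p$ freed vertices the type $\tau$. Neither $\tau$ nor $\tau'$ is poor, and $k_\tau\ge2$, so the new configuration is satisfiable by Lemma 1. Each moved vertex loses at most $|U|t$ pairs with several allowed 2-types and gains at least $\rho n$. Thus

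$$M\ge|\Omega(\mathbf n)|\,2^{p(\rho n-O(q))},$$

and heaviness gives $p=O(q^2)$. ∎

Proposition 1 and part (1) give the dichotomy in Theorem 2. For each heavy configuration, fix $\tau,\tau'$ as in part (2), and fix two distinct 2-types $\pi_0,\pi_1$ allowed for $(\tau,\tau')$.

We divide the models into three groups: *seeds*, which need no search; *generic* models, which come in cubes; and the few that remain.

## IV. Seed Enumeration

**Definition 1.** A structure is *lopsided* if there are types $i,j$ with $n_j\ge n^{0.8}$, and a 2-type $\pi$ allowed for $(i,j)$, such that at least $\sqrt n$ vertices $v$ of type $i$ have $d_{j,\pi}(v)\le n^{0.6}$.

**Proposition 2.** *In time $O(n^2)$ one can construct a structure and a set of variable pairs with the following property. The structures obtained by giving these pairs arbitrary allowed 2-types, called seeds, are pairwise non-isomorphic lopsided models. Their number is $S_0\ge M2^{-o(n^2)}$.*

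*Proof.* **Choosing a configuration.** For each template configuration $\mathbf k$, consider those $\mathbf n\succcurlyeq\mathbf k$ of size $n$ in which all differences $n_i-k_i$, except at most one, are multiples of $\lfloor n/q\rfloor$. There are polylogarithmically many. A configuration attaining $M$ differs from one of them in the types of $O(n/q)$ vertices. By estimating $\log|\Omega(\mathbf n)|$ for each, we find one with $|\Omega(\mathbf n)|\ge M2^{-O(n^2/q)}$. Take $G_0$ and $K$ from Lemma 1.

A type is *big* if it has at least $n^{0.8}$ vertices. A big type $i$ is *active* if $r_{i^+i}\ge2$ for some big type $i^+$. Only $O(n^{1.8})$ pairs meet a type that is not big, so active types exist. For each active $i$, fix $i^+$ and distinct 2-types $\sigma_i^0,\sigma_i^1$ allowed for $(i^+,i)$. For $v$ of type $i^+$, abbreviate $d_{i,\sigma_i^1}(v)$ to $d_i(v)$.

**Making vertices recognizable.** Let $h=\lceil\sqrt n\rceil$. Outside $K$, choose the following pairwise disjoint sets for all active $i$:

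- a set $A_i$ of $2h$ *markers* of type $i^+$;
- sets $B_i^0,B_i^1,B_i^2$, each of $\lceil n^{0.7}\rceil$ *pads* of type $i$.

The other vertices of active types outside $K$ are *coded*. Pads in $B_i^c$ have *phase* $c$, and all other vertices have phase $0$. For every active $i$, overwrite pairs of $G_0$ as follows.

1. If $v\notin K\cup A_i$ has type $i^+$ and phase $c$, set $\operatorname{tp}(v,w)=\sigma_i^1$ for all $w\in B_i^{c+1\bmod3}$.
2. Split $A_i$ into two halves. Give each coded vertex $w$ of type $i$ its own *code*, consisting of one marker from each half. For $a\in A_i$, set $\operatorname{tp}(a,w)=\sigma_i^1$ if $a$ is in the code, and $\operatorname{tp}(a,w)=\sigma_i^0$ otherwise.
3. Set the pairs from $A_i$ to the pads of type $i$ to $\sigma_i^0$ or $\sigma_i^1$. Do this so that the values $d_i(a)$, for $a\in A_i$, are distinct, lie in $[n^{0.6}/2,n^{0.6}]$, and differ from the values of $d_i$ on $K$.

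No pair is written twice. In step 1, the phases determine which endpoint is $w$, and $w$ determines $i$. Step 2 involves no pad. Step 3 uses pairs that step 1 excludes. Step 3 is possible because all other pairs contribute only $O(\sqrt n)$ to $d_i(a)$, and no pair meeting $K$ is changed.

Call a coded vertex of type $i$ *loose* if no other vertex of type $i$ outside $A_i$ has the same 2-types towards $A_i$. The codes are distinct, so all but $O(n^{0.7})$ coded vertices are loose. The variable pairs are the pairs of loose vertices with at least two allowed 2-types.

**Verification.** Every seed is a model by Lemma 1, and the markers make it lopsided. In every seed, a vertex of type $i^+$ outside $K\cup A_i$ has $d_i\ge n^{0.7}$. So each marker is the only vertex of its type with its value of $d_i$. An isomorphism between two seeds therefore fixes every marker, and hence every loose vertex. The two seeds are then equal.

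Finally, consider a pair that has several allowed 2-types but is not variable. It meets either a type that is not big, or a non-loose vertex of an active type. There are $O(n^{1.8})$ such pairs, which gives the bound on $S_0$. ∎

## V. Generic Model Enumeration

### A. A Working Example

Consider ordinary graphs, and color each vertex by its degree modulo $q$. Suppose that $x,x'$ have the same color, that $y,y'$ have the same color, and that the only edges between these two couples are $xy$ and $x'y'$. Replace those edges by $xy'$ and $x'y$.

Every vertex keeps its color and its number of neighbors of each color. If these numbers distinguish $x,x',y,y'$ from all other vertices, then an isomorphism between the two graphs would have to fix all four, which is impossible. Thus $m$ such switches on disjoint sets of pairs give $2^m$ non-isomorphic graphs.

### B. Frames and Cubes

Fix a heavy configuration and put $\ell=\lfloor\rho n/20\rfloor$.

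The *color* of a vertex $v$ consists of its type and all residues $d_{j,\pi}(v)\bmod q$. There are $Q=q^{O(1)}$ possible colors. The *signature* of $v$ consists of its color and, for every 2-type $\pi$ and color $c$, the number of $w\ne v$ of color $c$ with $\operatorname{tp}(v,w)=\pi$. A vertex is *identified* if no other vertex has its signature.

**Definition 2.** A member of $\Omega(\mathbf n)$ is *generic* if it is not lopsided and each of $\tau,\tau'$ has at least $5\ell$ identified vertices.

**Lemma 3.** *A uniformly random member of $\Omega(\mathbf n)$ is lopsided with probability $2^{-\Omega(n^{1.3})}$, and is non-generic with probability $2^{-\Omega(n\log\log n)}$.*

The proof is in the appendix.

A *frame* is a tuple of $4\ell$ distinct vertices, arranged as $\ell$ couples of type $\tau$ followed by $\ell$ couples of type $\tau'$. A couple $(x,x')$ of the first kind and a couple $(y,y')$ of the second form a *block* of four pairs. The block is in *state* $b\in\{0,1\}$ if

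$$\operatorname{tp}(x,y)=\operatorname{tp}(x',y')=\pi_b,\qquad\operatorname{tp}(x,y')=\operatorname{tp}(x',y)=\pi_{1-b}.$$

Otherwise it has no state. A *flip* exchanges the two states of a block.

Different blocks share no pair, so the flips of a frame partition $\Omega(\mathbf n)$ into *cubes*. Each cube has one *base*, its member with no block in state $1$. The bases form a product space, with one coordinate per block and one per remaining pair. Its size is

$$|\Omega(\mathbf n)|\,\bigl(1-r_{\tau\tau'}^{-4}\bigr)^{\ell^2}\le M2^{-\Omega(n^2)}.\tag{1}$$

A frame *fits* $G$ if the two vertices of each couple have the same color in $G$.

**Lemma 4.** *If a frame fits $G$, then every vertex has the same color and signature throughout the cube of $G$. Being a model, being lopsided and being generic are also constant on that cube.*

*Proof.* At each of its four vertices, a flip exchanges the 2-types towards the two members of a couple. These members have the same type. So all numbers $d_{j,\pi}(v)$ are unchanged, and with them the colors, lopsidedness and the existence of witnesses. The two members also have the same color, so the signatures are unchanged. ∎

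We obtain fitting frames by the following rule. For each of $\tau,\tau'$, take a list of at least $5\ell$ vertices sorted by color, using the same list if $\tau=\tau'$. Couple consecutive vertices within each color. Each list yields at least $(5\ell-Q)/2\ge2\ell$ couples. Use couples $1,\dots,\ell$ of the first list and couples $\ell+1,\dots,2\ell$ of the second.

The *canonical frame* of a generic structure results from applying this rule to the identified vertices, sorted by color and then by signature. Isomorphisms preserve it as an ordered tuple. By Lemma 4, its own flips preserve it too.

### C. The Cube Search

**Algorithm 1.** For each heavy configuration $\mathbf n$:

1. Fix a frame $F$. Let $H$ be the subgroup of $\operatorname{Sym}(\mathbf n)$ that fixes every vertex of $F$.
2. Run through the bases $G$ for $F$.
3. If $G$ is a generic model with canonical frame $F$, and $G$ is least in its $H$-orbit, **yield** the cube of $G$.

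**Proposition 3.** *The yielded cubes contain exactly one copy of each generic model with a heavy configuration, and nothing else. The search, including the initialization of a Gray code for each cube, takes total time $W_1\le M2^{-\Omega(n^2)}$ and space $O(n^2)$.*

*Proof.* By Lemma 4, the yielded cubes consist of generic models with canonical frame $F$.

Fix a generic model. Its copies with canonical frame $F$ form one $H$-orbit. The elements of $H$ commute with flips and leave the entries in all blocks unchanged. So the bases of these copies also form one $H$-orbit, and exactly one of those bases is accepted. Its cube contains a copy of the model. It contains only one, because all these copies agree on the blocks.

There are polynomially many configurations. Each base is tested by exhaustive search in time $n!\,n^{O(1)}$ and space $O(n^2)$. The time bound follows from (1). ∎

## VI. Enumeration of the Remaining Models

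A model is *remaining* if it is not isomorphic to a seed and is not covered by Proposition 3. Seeds are lopsided and therefore never generic, so the three groups partition the isomorphism classes.

Lemma 3 does not make the remaining models rare enough to spend $n!$ steps on each. We first reduce the number of relabelings that must be inspected.

Fix a heavy configuration. The first $\min(t,n_j)$ vertices of each type $j$ are *anchors*. The *view* of any other vertex is its sequence of 2-types towards the anchors. A structure is *sorted* if, within each type, the non-anchors appear in nondecreasing order of their views. Let

$$N(G)=\#\{g\in\operatorname{Sym}(\mathbf n):gG\text{ is sorted}\}.$$

This number is positive and invariant under isomorphism. The permutations it counts can be listed in time $N(G)\,n^{O(1)}$: choose the anchors, sort the other vertices, and permute those with equal type and view.

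**Lemma 5.** *For uniformly random $G\in\Omega(\mathbf n)$, we have $\mathbb E[N^4]\le2^{O(q^3)}$.*

*Proof.* There are at most $n^{|U|t}$ ordered choices of anchors. Fix one, and let $\nu$ be the number of sorted orders that extend it. Say that a non-anchor *repeats* if an earlier non-anchor has the same type and view. Then $\nu\le n^z$, where $z$ is the number of repeats.

The views are independent. If a vertex is not of poor type, its view takes any given value with probability at most $2^{-t}\le n^{-6}$. Given the earlier views, it therefore repeats with probability at most $n^{-5}$. By Lemma 2(3),

$$\mathbb E[\nu^4]\le n^{O(q^2)}(1+n^4\cdot n^{-5})^n=2^{O(q^3)}.$$

Summing over the choices of anchors with Minkowski's inequality proves the claim. ∎

We must also find the non-generic models without visiting all the generic ones. Cubes serve this purpose too. The *plain frame* of $G$ results from applying the rule of Section V-B to the non-anchors, sorted by color and then by name. Its flips preserve it, by Lemma 4. They also preserve sortedness, since they involve no anchor.

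**Algorithm 2.**

1. For each light configuration, run through $\Omega(\mathbf n)$. Call every model that is least in its $\operatorname{Sym}(\mathbf n)$-orbit a *candidate*.
2. For each heavy configuration, run through all frames $F$ and all bases $G$ for $F$. If $G$ is a sorted non-generic model with plain frame $F$, scan its cube. Call every member that is least among its sorted copies a *candidate*.
3. **Yield** each candidate as it is found, unless it is isomorphic to a seed. Test this only for lopsided candidates, by trying all relabelings against the types and fixed pairs of the seeds.

**Proposition 4.** *Algorithm 2 yields exactly one copy of each remaining model, in total time $W_2\le u/2$ and space $O(n^2)$.*

*Proof.* Every sorted non-generic model lies in exactly one scanned cube, namely its cube for its own plain frame. So each class with a light configuration, and each non-generic class with a heavy one, supplies exactly one candidate. This proves correctness.

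We bound the time for each of the polynomially many configurations, omitting polynomial factors.

- A light configuration costs at most $M2^{-nq^2}n!$, including its seed tests.
- For a heavy configuration, running through frames and bases costs at most $n^{4\ell}M2^{-\Omega(n^2)}$, by (1).
- Its seed tests cost at most $M2^{-\Omega(n^{1.3})}n!$, by Lemma 3.

It remains to bound the scans, which cost the sum of $N(G)$ over the sorted non-generic $G$. Count the pairs $(G,g)$ with $gG$ sorted in two ways, and apply Cauchy–Schwarz:

$$
\begin{aligned}
\sum_{\substack{G\text{ sorted,}\\ \text{non-generic}}}N(G)
&=\frac{|\Omega(\mathbf n)|}{|\operatorname{Sym}(\mathbf n)|}\,\mathbb E\bigl[N^2\,\mathbf 1_{\text{non-generic}}\bigr]\\
&\le\frac{M|U|^n}{n!}\,\mathbb E[N^4]^{1/2}\,\Pr[\text{non-generic}]^{1/2}\\
&\le\frac{M}{n!}\,2^{-\Omega(n\log\log n)}.
\end{aligned}
$$

The last step uses Lemmas 3 and 5. All four costs are thus at most $(M/n!)\,2^{-\omega(n)}$. Lemma 2(1) now gives $W_2\le u/2$. The algorithm stores only a constant number of tables and counters, each of $O(n^2)$ words. ∎

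## VII. From Total Time to Delay

We have three sources of models, each with its own output table:

- source $0$ lists the seeds by a Gray code;
- source $1$ runs Algorithm 1 and lists each yielded cube by a Gray code;
- source $2$ runs Algorithm 2.

A Gray code step changes one pair for source $0$ and four pairs for source $1$, so it takes constant time. Let $S_i$ be the number of models from source $i$, so that $S_0+S_1+S_2=u$. The time to copy yielded structures into the output tables is included in $W_1$ and $W_2$.

Propositions 2 and 3 give $W_1\le S_0$. Proposition 4 gives $S_2\le W_2\le u/2$. Therefore

$$W_1\le S_0\qquad\text{and}\qquad W_2\le S_0+S_1.\tag{2}$$

A source is *ready* if it holds an undelivered model, or a Gray code with undelivered members. Its search is suspended while it is ready.

**Algorithm 3.** Construct the seed pattern of Proposition 2. Then repeat the following round.

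1. Each of the sources $1$ and $2$ that is neither ready nor finished executes one instruction of its search.
2. The ready source with the largest index delivers its next model. If no source is ready, stop.

*Proof of Theorems 1 and 2.* Sparse sentences are covered by Proposition 1, so let $\Gamma$ be dense. Preprocessing takes $O(n^2)$ time, each round takes $O(1)$ time, and the space is $O(n^2)$. No isomorphism class is delivered twice. We show that none is missing when the algorithm stops.

At that moment all $S_0$ seeds have been delivered. In each round that delivered a seed, source $1$ was not ready, so it either executed an instruction or had already finished. By (2), its search is complete. Since it is not ready, all its $S_1$ models have been delivered.

In each of the $S_0+S_1$ rounds served by sources $0$ and $1$, source $2$ likewise executed an instruction or had finished. By (2), its search is also complete, and all its models have been delivered.

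This proves the constant-delay statement. Printing the indicated table after each round gives Theorem 1. For a single output table, run the three sources one after another. The total time is $O(n^2+u+W_1+W_2)=O(u)$. ∎

## VIII. Conclusion and Discussion

For $\mathbf{FO}^2$, removing isomorphic copies adds nothing asymptotically to the cost of writing the models down. For dense sentences, the amortized cost is constant even when the models are updated in a single table. Isomorphism testing is not an obstacle, because almost all models are produced without being tested individually.

The result is asymptotic. The estimates take effect only for very large $n$, and we make no claim that the algorithm competes with canonical augmentation at feasible sizes.

We leave counting quantifiers open. Flips still preserve the relevant counts, but cloning does not, and classes such as cubic graphs have too few members to pay for our exhaustive searches. It also remains open whether constant delay is possible when some predicates are forgotten, for example for $k$-colorable graphs rather than $k$-colored ones.

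## Appendix

### A. Omitted Proof in Section V

*Proof of Lemma 3.* In a uniformly random member of $\Omega(\mathbf n)$, the pairs receive their allowed 2-types independently and uniformly.

**Lopsided structures.** Fix $i,j,\pi$ as in Definition 1, and a set $S$ of $\lceil\sqrt n\rceil$ vertices of type $i$. There are at least $n^{1.3}/2$ pairs from $S$ to vertices of type $j$ outside $S$. Each has 2-type $\pi$ with probability at least $1/R$. If $S$ shows lopsidedness, only $O(n^{1.1})$ of them do. By Chernoff's bound this has probability $2^{-\Omega(n^{1.3})}$. A union bound over the $O(2^n)$ choices preserves this estimate.

We now bound the probability that $\tau$ has fewer than $5\ell$ identified vertices. The argument for $\tau'$ is symmetric.

Put $s=\lceil n^{0.9}\rceil$, and let $X$ be binomial with parameters $s$ and $1/r_{\tau\tau'}$. Every value of $X$ has probability $O(s^{-1/2})$. Since its distribution is unimodal, every residue of $X$ modulo $q$ has probability at most $1/q+O(s^{-1/2})$.

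**Step 1: three colors are frequent.** Call a color *frequent* if at least $s$ vertices of type $\tau'$ have it. For $w$ of type $\tau'$, let $f(w)$ count the vertices $v\ne w$ of type $\tau$ with $\operatorname{tp}(v,w)=\pi_1$. The color of $w$ determines $f(w)\bmod q$. If at most two colors are frequent, there is a set $D$ of two residues that contains $f(w)\bmod q$ for all but $Qs$ of these $w$.

Fix $D$ and a set $Z$ of $s$ vertices of type $\tau$. Condition on all pairs except those between $Z$ and the vertices of type $\tau'$ outside $Z$. For these latter vertices, the values $f(w)$ are independent translates of $X$. Each falls in $D$ modulo $q$ with probability at most $3/q$, and at least $\rho n/2$ of them must do so. Hence fewer than three colors are frequent with probability at most

$$q^2\,2^n\,(3/q)^{\rho n/2}=2^{-\Omega(n\log\log n)}.$$

**Step 2: few signatures repeat.** Fix any assignment $\chi$ of colors to vertices that has three frequent colors. Choose sets $Z_1,Z_2,Z_3$, each consisting of $s$ vertices of type $\tau'$ with one of these colors, and let $Z$ be their union. Define *$\chi$-signatures* like signatures, using $\chi$ in place of the true colors.

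Reveal the rows of the vertices of type $\tau$ outside $Z$, one at a time. Call a vertex a *repeat* if its $\chi$-signature equals that of an earlier one. When $v$ is reached, its pairs with $Z$ are still unrevealed. Given the rest of its row, three coordinates of its $\chi$-signature are independent translates of $X$. So, conditionally on the past, $v$ is a repeat with probability at most

$$n\cdot O(s^{-3/2})\le n^{-1/3}.$$

The probability of at least $\rho n/4$ repeats is therefore at most $2^n n^{-\rho n/12}$. There are at most $Q^n=2^{O(n\log\log n)}$ assignments $\chi$. Thus, except with probability $2^{-\Omega(n\log n)}$, every assignment with three frequent colors has fewer than $\rho n/4$ repeats.

**Conclusion.** Outside the two exceptional events, apply Step 2 to the true coloring. An unidentified vertex of type $\tau$ is a repeat, or lies in $Z$, or is the first revealed vertex with the signature of a repeat or of a member of $Z$. So there are at most $2(\rho n/4+3s)$ such vertices. At least $\rho n/2-6s\ge5\ell$ vertices of type $\tau$ are therefore identified. ∎
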